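# A SHORT PROOF OF THE VARIATIONAL REPRESENTATION FOR POISSON FUNCTIONALS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of Zhang's variational representation for the Laplace transform of a bounded measurable Poisson functional, including the restriction to simple controls with explicit bounds. The proof rests on the compensation formula and Kolmogorov's backward equation. It also shows that the invertibility, continuity and local compactness hypotheses of the original theorem can be dropped.

**1. Introduction.** For a bounded measurable functional $F$ of a Brownian motion $W$ on $[0,1]$, Boué and Dupuis [2] showed that

$$-\log\mathbb E e^{-F(W)}=\inf_v\mathbb E\Big[F\Big(W+\int_0^\cdot v_s\,ds\Big)+\frac12\int_0^1|v_s|^2\,ds\Big],$$

with $v$ ranging over progressively measurable drifts. A counterpart for jump processes was conjectured by Dupuis and Ellis [6], page 122. Zhang [13], Theorem 4.11, established it for a Poisson random measure with intensity $\nu(du)\,dt$ in the form

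$$-\log\mathbb E e^{-F}=\inf_\phi\mathbb E\Big[F\circ\Gamma_\phi+\int_0^1\!\!\int_{\mathbb U}\big[(1+\phi)\log(1+\phi)-\phi\big]\,\nu(du)\,dt\Big].\tag{1}$$

Here $\Gamma_\phi$ moves the marks $u$ by a predictable map that transports $\nu$ to $(1+\phi)\nu$. (In [13] the labels of this map and its inverse are interchanged in one hypothesis; see Remark 2.1.)

Zhang's proof combines a Clark–Ocone formula, two Girsanov theorems, the inversion of $\Gamma_\phi$, and weak convergence under relative entropy bounds. Budhiraja, Dupuis and Maroulas [4] obtained a representation in which thinning on a larger space replaces $\Gamma_\phi$, again through relative entropy and changes of measure; see also [3], Chapter 8. Coutin and Decreusefond [5] treat random time changes by means of an entropic criterion for invertibility.

The argument closest to ours is that of Klartag and Lehec [11], Section 4. They apply the logarithmic transformation, in the manner of Fleming [7] and Borell [1], to a function of the terminal value of a single Poisson process. They produce the optimal intensity by a fixed point argument, and for path functionals they refer to the more intricate proof in [4].

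We show that this kind of computation gives the whole of (1). When $F$ depends on finitely many counts, it yields an exact expression for the difference between the cost of a control and $-\log\mathbb Ee^{-F}$. This difference is nonnegative, and it is $O(\delta)$ when the optimal feedback is updated only on a time grid of mesh $\delta$. Such a control is defined by a finite recursion and is already simple. Hence no fixed point equation has to be solved, no map has to be inverted, and no control has to be approximated. The passage to measurable $F$ takes a few lines, because the upper bound supplies the estimate needed for the lower bound. We use no martingale representation, change of measure, entropy duality or weak convergence.

Three further ingredients have precedents. Reduction to cylindrical functionals is used on Wiener space by Lehec [12] and by Hariya and Watanabe [8]. Simple controls are defined recursively in [2] and in [13], Lemma 4.10. Our final estimate is a form of the entropy inequality behind [2], Lemma 2.8.

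Section 2 fixes the setting, Section 3 treats cylindrical functionals, and Section 4 proves the theorem. Section 5, which the proof does not use, discusses the transport maps.

**2. Preliminaries.** Let $\nu$ be a $\sigma$-finite measure on a Lusin space $\mathbb U$, and put $\pi(du,dt):=\nu(du)\,dt$. Fix Borel sets $U_n\uparrow\mathbb U$ of finite measure. (In the locally compact setting of [13], take a compact exhaustion.) Let $\Omega$ be the set of simple counting measures on $\mathbb U\times(0,1]$ that are finite on each $U_n\times(0,1]$. Write $\mu_\omega:=\omega$ and

$$\mathcal F_t:=\sigma\{\mu(A\times(0,s]):s\le t,\ A\in\mathcal B(\mathbb U)\},\qquad\mathcal F:=\mathcal F_1.$$

Under $\mathbb P$, $\mu$ is a Poisson random measure with intensity $\pi$. Almost surely, no two of its atoms have the same time coordinate.

Let $(\mathcal F_t^{\mathbb P})$ be the augmented filtration and $\mathcal P$ its predictable $\sigma$-field. A function of $(u,t,\omega)$ is called predictable if it is $\mathcal B(\mathbb U)\times\mathcal P$-measurable. Integrals without limits are taken over $\mathbb U\times(0,1]$. The compensation formula ([9], II.1.8 and II.1.21) states that

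$$\mathbb E\int H\,d\mu=\mathbb E\int H\,d\pi\qquad\text{for every predictable }H\ge0.\tag{2}$$

We use the same controls as [13]. The class $\mathscr G$ consists of the bounded predictable $\phi$ such that $\inf\phi>-1$, $\mathbb E(\int\phi^2d\pi)^2<\infty$, and the stochastic exponential $\mathscr E(\phi)$ of $\int_0^\cdot\!\int_{\mathbb U}\phi\,d(\mu-\pi)$ is a square integrable martingale.

A *simple* process is a finite sum of terms $1_{(a,b]}(t)g(u,\omega)$, where $g$ is bounded, is $\mathcal B(\mathbb U)\times\mathcal F_a$-measurable, and vanishes for $u$ outside a set of finite measure. For $-1<\alpha\le0\le\beta$, let $\mathscr C_\alpha^\beta$ be the class of simple processes with values in $[\alpha,\beta]$. Then $\mathscr C_\alpha^\beta\subset\mathscr G$. Indeed, if such a $\phi$ vanishes off $U$ with $\nu(U)<\infty$, the local martingale $\mathscr E(\phi)$ is dominated by the square integrable variable $e^{\nu(U)}(1+\beta)^{\mu(U\times(0,1])}$.

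Our only hypothesis is the following.

**(H)** Each $\phi\in\mathscr G$ is assigned a predictable map $\gamma_\phi:\mathbb U\times(0,1]\times\Omega\to\mathbb U$ such that:

(i) for $dt\times\mathbb P$-almost all $(t,\omega)$, the image of $\nu$ under $\gamma_\phi(\cdot,t,\omega)$ is $(1+\phi(\cdot,t,\omega))\nu$;

(ii) for every $t$, $\gamma_{\phi1_{[0,t]}}=\gamma_\phi$ holds $\pi\times\mathbb P$-a.e. on $\mathbb U\times(0,t]\times\Omega$.

Let $\Gamma_\phi(\omega)$ be the image of $\omega$ under $(u,t)\mapsto(\gamma_\phi(u,t,\omega),t)$. When we view it as a random measure, we denote it by $\mu^\phi$.

REMARK 2.1. Condition (H) is hypothesis (H1) of [13] with invertibility removed. The continuity hypothesis (H2) of [13] is not assumed.

In [13] a map and its inverse induce two transformations $\Gamma_\phi^\pm$, and the representation is stated with $\Gamma_\phi^-$. The Girsanov theorem used there (Theorem 4.6) requires the map behind $\Gamma_\phi^-$ to transport $\nu$ to $(1+\phi)\nu$. As printed, (H1)(ii) gives this property to the map behind $\Gamma_\phi^+$. All other hypotheses are symmetric in the two maps, so exchanging the labels in (H1)(ii) repairs the slip. Our $\Gamma_\phi$ is then the $\Gamma_\phi^-$ of [13]. Example 5.2 shows that the exchange is necessary.

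LEMMA 2.2. *Assume* (H), *and let $\phi\in\mathscr G$.*

(a) *The random measure $\mu^\phi$ is adapted. Almost surely it belongs to $\Omega$ and has at most one atom at each time.*

(b) *For every predictable $H\ge0$, we have $\mathbb E\int H\,d\mu^\phi=\mathbb E\int H(1+\phi)\,d\pi$.*

(c) *If $\psi=\phi1_{[0,t]}$, $s\le t$ and $A\in\mathcal B(\mathbb U)$, then $\mu^\psi(A\times(0,s])=\mu^\phi(A\times(0,s])$ a.s.*

PROOF. By definition,

$$\int H\,d\mu^\phi=\int H(\gamma_\phi(u,t),t)\,\mu(du,dt),$$

and the integrand on the right is predictable. This gives adaptedness. Together with (2) and (H)(i), it also gives (b). Taking $H=1_{U_n}$ in (b) shows that $\mu^\phi$ is a.s. finite on each $U_n\times(0,1]$. The times of the atoms are unchanged, so (a) follows. For (c), apply (2) and (H)(ii) to $|1_A(\gamma_\psi)-1_A(\gamma_\phi)|\,1_{(0,s]}$. □

On the exceptional null set in (a), we let $\Gamma_\phi(\omega)$ be the zero measure.

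For $a,b>0$ put $\ell(a,b):=a\log(a/b)-a+b$. The inequalities $1-1/y\le\log y\le y-1$ give

$$0\le\ell(a,b)\le(a-b)^2/b.\tag{3}$$

We abbreviate

$$L(\phi):=\int\ell(1+\phi,1)\,d\pi,\qquad J(F,\phi):=\mathbb E\big[F\circ\Gamma_\phi+L(\phi)\big],\qquad\Lambda(F):=-\log\mathbb Ee^{-F}.$$

Thus $L(\phi)$ is the integral appearing in (1). By (3), $0\le\mathbb EL(\phi)<\infty$ for $\phi\in\mathscr G$.

A functional is *cylindrical* if it has the form

$$F(\omega)=f\big(\omega(A_1\times(0,s_1]),\dots,\omega(A_m\times(0,s_m])\big),\tag{4}$$

where $f:\mathbb Z_+^m\to\mathbb R$ is bounded and the Borel sets $A_j$ all lie in some $U_n$.

LEMMA 2.3. *Let $Q$ be a finite measure on $(\Omega,\mathcal F)$, and let $F$ be $\mathcal F$-measurable with $|F|\le K$. Then $F$ is the $Q$-a.e. limit of a sequence of cylindrical functionals bounded by $K$.*

PROOF. The sets with cylindrical indicator form an algebra that generates $\mathcal F$. Cylindrical functionals are therefore dense in $L^1(Q)$. Truncate an approximating sequence at $\pm K$ and pass to a subsequence. □

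**3. An identity for cylindrical functionals.** In this section (H) holds, and $F$ is given by (4) with $|f|\le K$. Put $U:=\bigcup_jA_j$ and

$$\chi(u,t):=\big(1_{A_j\times(0,s_j]}(u,t)\big)_{j\le m},\qquad N_t:=\int_0^t\!\!\int_{\mathbb U}\chi\,d\mu,$$

so that $F=f(N_1)$. For $x\in\mathbb Z_+^m$ define

$$h(t,x):=\mathbb Ee^{-f(x+N_1-N_t)},\qquad r(u,t,x):=\frac{h(t,x+\chi(u,t))}{h(t,x)}.$$

Then $h(1,x)=e^{-f(x)}$ and $h(0,0)=\mathbb Ee^{-F}$. Since $e^{-K}\le h\le e^K$, we have $e^{-2K}\le r\le e^{2K}$. Moreover, $r=1$ for $u\notin U$.

LEMMA 3.1. *The function $h(\cdot,x)$ is Lipschitz with constant $e^K\nu(U)$. For $t\in(0,1)\setminus\{s_1,\dots,s_m\}$,*

$$\partial_t\log h(t,x)=-\int_{\mathbb U}\big(r(u,t,x)-1\big)\,\nu(du).\tag{5}$$

PROOF. Suppose that $(a,b)$ contains no $s_j$, so that $\chi(u,t)=\chi(u,b)$ for $t\in(a,b]$. Let $T$ be the bounded operator on $\ell^\infty(\mathbb Z_+^m)$ given by

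$$Tg(x):=\int_Ug(x+\chi(u,b))\,\nu(du).$$

For $t\in[a,b]$, independence of increments gives $h(t,x)=\mathbb Eh(b,x+N_b-N_t)$. Conditioning on the number of atoms in $U\times(t,b]$, we obtain

$$h(t,\cdot)=e^{-(b-t)\nu(U)}\sum_{n\ge0}\frac{(b-t)^n}{n!}\,T^nh(b,\cdot).$$

Hence $h(\cdot,x)$ is continuous on $[a,b]$, and on $(a,b)$

$$\partial_th(t,x)=-\int_U\big[h(t,x+\chi(u,t))-h(t,x)\big]\,\nu(du).$$

Both assertions follow. □

For $\phi\in\mathscr G$ put $N^\phi_t:=N_t\circ\Gamma_\phi$ and $r^\phi(u,t):=r(u,t,N^\phi_{t-})$. The process $r^\phi$ is predictable by Lemma 2.2(a).

PROPOSITION 3.2. *For every $\phi\in\mathscr G$,*

$$J(F,\phi)=\Lambda(F)+\mathbb E\int\ell(1+\phi,r^\phi)\,d\pi.\tag{6}$$

*In particular, $\Lambda(F)\le J(F,\phi)$.*

PROOF. Follow the path $t\mapsto-\log h(t,N_t^\phi)$, which starts at $\Lambda(F)$ and ends at $F\circ\Gamma_\phi$. The measure $\mu^\phi$ has finitely many atoms $(u,t)$ with $u\in U$, and they occur at distinct times. At each of them the path jumps by $-\log r^\phi(u,t)$. Between them it is Lipschitz, with derivative given by (5). Therefore, almost surely,

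$$F\circ\Gamma_\phi=\Lambda(F)+\int(r^\phi-1)\,d\pi-\int\log r^\phi\,d\mu^\phi.$$

Both integrands are bounded and vanish off $U$. Applying Lemma 2.2(b) to the positive and negative parts of $\log r^\phi$ gives

$$\mathbb E[F\circ\Gamma_\phi]=\Lambda(F)+\mathbb E\int\big[r^\phi-1-(1+\phi)\log r^\phi\big]\,d\pi.$$

Add $\mathbb EL(\phi)$ and use $\ell(a,1)+b-1-a\log b=\ell(a,b)$ to get (6). The last assertion follows from (3). □

By (6), a control is nearly optimal when $1+\phi$ is close to $r^\phi$. We achieve this by observing the controlled counts on a grid.

PROPOSITION 3.3. *Let $\alpha=e^{-2K}-1$ and $\beta\ge e^{2K}-1$. For every $\varepsilon>0$ there is $\phi\in\mathscr C_\alpha^\beta$ with $J(F,\phi)\le\Lambda(F)+\varepsilon$.*

PROOF. Take a partition $0=t_0<\dots<t_n=1$ of mesh $\delta$ that contains every $s_j$. Let $\phi_0:=0$. Given $\phi_k\in\mathscr C_\alpha^\beta$ vanishing after time $t_k$, let $Y_k$ be an $\mathcal F_{t_k}$-measurable version of $N^{\phi_k}_{t_k}$, and set

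$$\phi_{k+1}(u,t):=\phi_k(u,t)+1_{(t_k,t_{k+1}]}(t)\Big[\frac{h(t_k,Y_k+\chi(u,t_{k+1}))}{h(t_k,Y_k)}-1\Big].$$

The bracket takes values in $[\alpha,\beta]$ and vanishes off $U$, so $\phi_{k+1}\in\mathscr C_\alpha^\beta$. Put $\phi:=\phi_n$. Since $\phi_k=\phi1_{[0,t_k]}$, Lemma 2.2(c) gives $Y_k=N^\phi_{t_k}$ a.s.

Below, $C$ denotes constants that depend only on $K$ and $\nu(U)$. For $t\in(t_k,t_{k+1}]$ we have $\chi(u,t)=\chi(u,t_{k+1})$. The bounds on $h$ and its Lipschitz continuity therefore give

$$|1+\phi(u,t)-r^\phi(u,t)|\le C\,1_U(u)\big(\delta+1_{\{N^\phi_{t-}\ne N^\phi_{t_k}\}}\big)\qquad\text{a.s.}$$

By Lemma 2.2(b),

$$\mathbb P(N^\phi_{t-}\ne N^\phi_{t_k})\le\mathbb E\mu^\phi(U\times(t_k,t_{k+1}])\le e^{2K}\nu(U)\,\delta.$$

It now follows from (6) and (3) that

$$J(F,\phi)-\Lambda(F)\le e^{2K}\,\mathbb E\int|1+\phi-r^\phi|^2\,d\pi\le C\delta.$$

Choose $\delta\le\varepsilon/C$. □

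**4. Variational representation formula.** The following statement contains [13], Theorem 4.11, where $\beta=1+e^{2\|F\|_\infty}$.

THEOREM 4.1. *Assume* (H). *Let $F$ be a bounded random variable on $\Omega$, and let $\alpha=e^{-2\|F\|_\infty}-1$ and $\beta\ge e^{2\|F\|_\infty}-1$. Then*

$$-\log\mathbb Ee^{-F}=\inf_{\phi\in\mathscr G}\mathbb E\big[F\circ\Gamma_\phi+L(\phi)\big]=\inf_{\phi\in\mathscr C_\alpha^\beta}\mathbb E\big[F\circ\Gamma_\phi+L(\phi)\big].$$

PROOF. (*Upper bound*) Let $\phi\in\mathscr G$, and let $G$ be bounded and $\mathcal F$-measurable. Apply Lemma 2.3 to $G$ with $Q=\mathbb P+\mathbb P\circ\Gamma_\phi^{-1}$. Proposition 3.2 and dominated convergence give

$$\Lambda(G)\le J(G,\phi).\tag{7}$$

If $B\in\mathcal F$ is $\mathbb P$-null, then (7) with $G=-M1_B$ reads $M\,\mathbb P(\Gamma_\phi\in B)\le\mathbb EL(\phi)$ for every $M>0$. Hence $\mathbb P(\Gamma_\phi\in B)=0$. Changing $F$ on a null set thus changes no term in the theorem. We may therefore assume that $F$ is $\mathcal F$-measurable and that $|F|\le K:=\|F\|_\infty$ everywhere. In particular, (7) applies to $F$.

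(*Lower bound*) By Lemma 2.3, there are cylindrical $F_n$ with $|F_n|\le K$ and $F_n\to F$ $\mathbb P$-a.s. By Proposition 3.3, there are $\phi_n\in\mathscr C_\alpha^\beta$ with

$$J(F_n,\phi_n)\le\Lambda(F_n)+1/n.$$

In particular, $\mathbb EL(\phi_n)\le2K+1$. For $M>0$, inequality (7) with $G=M(F_n-F)$ gives

$$M\,\mathbb E\big[(F-F_n)\circ\Gamma_{\phi_n}\big]\le2K+1+\log\mathbb Ee^{M(F-F_n)}.$$

Combining the last two displays,

$$J(F,\phi_n)\le\Lambda(F_n)+\frac1n+\frac{2K+1+\log\mathbb Ee^{M(F-F_n)}}{M}.$$

By dominated convergence, the right-hand side tends to $\Lambda(F)+(2K+1)/M$ as $n\to\infty$. Letting $M\to\infty$ shows that $\inf_{\mathscr C_\alpha^\beta}J(F,\cdot)\le\Lambda(F)$. Since $\mathscr C_\alpha^\beta\subset\mathscr G$, this and (7) prove both equalities. □

REMARK 4.2. The first equality also holds when $F$ is only bounded from above, as noted in [13], Remark 4.12. Indeed, by monotone convergence and an exchange of two infima,

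$$\Lambda(F)=\inf_n\Lambda(F\vee(-n))=\inf_{\phi\in\mathscr G}\inf_nJ(F\vee(-n),\phi)=\inf_{\phi\in\mathscr G}J(F,\phi).$$

REMARK 4.3. The controlled measure enters the proof only through Lemma 2.2. The thinned measures of [4] have the same three properties on their larger probability space. For bounded controls, the argument therefore applies to that representation as well.

**5. (H) and mass transportation.** Since no continuity is required, the one-dimensional construction of [13], Section 5, can be carried to any Lusin space.

PROPOSITION 5.1. *If $\nu$ is infinite and has no atoms, then there are maps $\gamma_\phi$ satisfying* (H).

PROOF. A Lusin space is standard Borel. An atomless probability measure on a standard Borel space is carried to Lebesgue measure on $[0,1]$ by some Borel isomorphism ([10], Theorem 17.41). Split $\mathbb U$ into countably many Borel sets of finite positive measure, and map them in this way onto consecutive half-open intervals whose lengths are their measures. We may thus assume that $\mathbb U=[0,\infty)$ and that $\nu$ is Lebesgue measure.

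For $\phi\in\mathscr G$, the function

$$\Phi(x,t,\omega):=\int_0^x\big(1+\phi(y,t,\omega)\big)\,dy$$

is an increasing homeomorphism of $[0,\infty)$ in $x$. Let $\gamma_\phi(\cdot,t,\omega)$ be its inverse. The equivalence

$$\gamma_\phi(u,t,\omega)\le x\iff u\le\Phi(x,t,\omega)$$

gives predictability and (H)(i). Condition (H)(ii) holds because $\gamma_\phi(\cdot,t,\omega)$ depends only on $\phi(\cdot,t,\omega)$. □

With these maps, Theorem 4.1 and Remark 4.2 hold for every infinite, atomless, $\sigma$-finite intensity. For $\mathbb U=\mathbb R^d$, compare [13], Theorem 5.2, which uses other maps and imposes further conditions on $\nu$.

We finish by justifying the exchange of labels in Remark 2.1.

EXAMPLE 5.2. On $[0,\infty)$ with Lebesgue measure, the maps just constructed satisfy (H1) and (H2) of [13] as printed. Let $\Gamma_\phi'$ be the transformation induced by their inverses $\Phi$. For $0<\varepsilon<1$, take

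$$\phi(u,t):=(\varepsilon-1)1_{[0,1]}(u),\qquad F:=-2\cdot1_{\{\mu([0,\varepsilon]\times(0,1])\ge1\}}.$$

Then $\Phi$ maps $[0,1]$ onto $[0,\varepsilon]$, and $L(\phi)=\varepsilon\log\varepsilon-\varepsilon+1\le1$. Hence

$$\mathbb E\big[F\circ\Gamma_\phi'+L(\phi)\big]\le-2(1-e^{-1})+1<-\tfrac14.$$

On the other hand, $\Lambda(F)\to0$ as $\varepsilon\to0$. So (1) is false with $\Gamma_\phi'$ in place of $\Gamma_\phi$.

## REFERENCES

[1] BORELL, C. (2000). Diffusion equations and geometric inequalities. *Potential Anal.* **12** 49–71.

[2] BOUÉ, M. and DUPUIS, P. (1998). A variational representation for certain functionals of Brownian motion. *Ann. Probab.* **26** 1641–1659.

[3] BUDHIRAJA, A. and DUPUIS, P. (2019). *Analysis and Approximation of Rare Events: Representations and Weak Convergence Methods.* Springer, New York.

[4] BUDHIRAJA, A., DUPUIS, P. and MAROULAS, V. (2011). Variational representations for continuous time processes. *Ann. Inst. Henri Poincaré Probab. Stat.* **47** 725–747.

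[5] COUTIN, L. and DECREUSEFOND, L. (2023). Invertibility of functionals of the Poisson process and applications. arXiv:2307.02887.

[6] DUPUIS, P. and ELLIS, R. S. (1997). *A Weak Convergence Approach to the Theory of Large Deviations.* Wiley, New York.

[7] FLEMING, W. H. (1978). Exit probabilities and optimal stochastic control. *Appl. Math. Optim.* **4** 329–346.

[8] HARIYA, Y. and WATANABE, S. (2021). The Boué–Dupuis formula and the exponential hypercontractivity in the Gaussian space. arXiv:2110.14852.

[9] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[10] KECHRIS, A. S. (1995). *Classical Descriptive Set Theory.* Springer, New York.

[11] KLARTAG, B. and LEHEC, J. (2019). Poisson processes and a log-concave Bernstein theorem. *Studia Math.* **247** 85–107. arXiv:1802.04176.

[12] LEHEC, J. (2013). Representation formula for the entropy and functional inequalities. *Ann. Inst. Henri Poincaré Probab. Stat.* **49** 885–899.

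[13] ZHANG, X. (2009). Clark–Ocone formula and variational representation for Poisson functionals. *Ann. Probab.* **37** 506–529. arXiv:0906.1721.
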